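\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\E}{\mathsf{E}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{The rescaling formula, cobar constructions and enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose the rational cohomology ring of a simply-connected space $Y$ comes
from that of a connected space $X$ by multiplying all degrees by $2k+1$.
Papadima and Suciu proved that, when this ring is Koszul, the homotopy Lie
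algebra of $Y$ is a regrading of the graded Lie algebra of $\pi_1(X)$, and
that the converse holds when $Y$ is formal. We give a short proof of both
statements. The cobar constructions of $X$ and $Y$, filtered by word length,
have spectral sequences with the same second page. Koszulness puts this page
in even degrees, so both sequences degenerate. The converse is a dimension
count.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

\subsection{The two Lie algebras}
Throughout, $X$ and $Y$ are based spaces, homotopy equivalent to
CW--complexes of finite type, with $X$ connected and $Y$ simply-connected.
Coefficients are rational, and $k\ge 1$ is an integer.

Write $G=\pi_1(X)$, and let $\{\Gamma_nG\}$ be its lower central series.
We wish to compare
\[
L_*(X)=\bigoplus_{n\ge1}(\Gamma_nG/\Gamma_{n+1}G)\otimes\Q
\quad\text{and}\quad
E_*(Y)=\bigoplus_{n\ge1}\pi_n(\Omega Y)\otimes\Q .
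\]
The first is an ordinary Lie algebra under the group commutator, and is
generated in degree $1$. The second is a graded Lie algebra under the
Samelson product.

\subsection{Rescaling and Koszulness}
For a connected graded-commutative algebra $A$, let $A[k]$ be the same algebra
with all degrees multiplied by $2k+1$. For an ordinary Lie algebra $L$ with a
grading, let $L[k]$ be the same Lie algebra with all degrees multiplied by $2k$.
We call $Y$ a \emph{$k$--rescaling} of $X$ if $H^*(Y)\cong H^*(X)[k]$ as
graded algebras. The algebra $A$ is \emph{Koszul} if
$\Tor^A_{p,q}(\Q,\Q)=0$ whenever the homological degree $p$ differs from the
internal degree $q$.

\subsection{The work of Papadima--Suciu}
Building on a result of Cohen, Cohen and Xicot\'encatl \cite{CCX} about
fiber-type arrangements, Papadima and Suciu obtained the following theorem.

\begin{thm}[\cite{PS}]
\label{thm:A}
If $Y$ is a formal $k$--rescaling of $X$, these three statements are equivalent.
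\begin{enumerate}
\item\label{a1} $\Hilb(E_*(Y),t)=\Hilb(L_*(X)[k],t)$.
\item\label{a2} $E_*(Y)\cong L_*(X)[k]$, as graded Lie algebras.
\item\label{a3} The algebra $H^*(X)$ is Koszul.
\end{enumerate}
\end{thm}

They also showed that the isomorphism in \eqref{a2}, known as the
\emph{Rescaling Formula}, follows from Koszulness alone, and they deduced a
product formula for the ranks $\Phi_n=\dim E_n(Y)$.

\begin{thm}[\cite{PS}]
\label{thm:B}
If $Y$ is any $k$--rescaling of $X$, and $H^*(X)$ is Koszul, then
$E_*(Y)\cong L_*(X)[k]$, as graded Lie algebras.
\end{thm}

\begin{thm}[\cite{PS}]
\label{thm:C}
If $H^*(Y)\cong A[k]$, with $A$ Koszul, then $\Phi_n=0$ unless $2k\mid n$, and
the Poincar\'e series of $Y$ satisfies
\[
P_Y(-t)=\prod_{r\ge1}\big(1-t^{(2k+1)r}\big)^{\Phi_{2kr}} .
\]
\end{thm}

We reprove these three theorems in the generality stated; in particular, $X$
need not be formal or nilpotent. The further results of \cite{PS}, on Malcev
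completions, arrangements and links, are not treated here.

\subsection{One spectral sequence for both spaces}
The proof in \cite{PS} has three stages. The first handles formal $X$ and $Y$,
by means of Quillen's adjoint functors and a characterization of Koszulness
due to Papadima and Yuzvinsky \cite{PY}. The second removes the formality
assumptions, by two deformation theorems of Markl and Papadima \cite{MP}, one
for each space. As the theorem for $Y$ only determines the associated graded
of $E_*(Y)$, a third stage analyzes the differential of the Quillen model, in
order to recover $E_*(Y)$ itself.

We compare the enveloping algebras instead. Both are computed by one
construction, the cobar complex filtered by word length. A word with $p$
letters, whose degrees in $H_*(X)$ add up to $q$, has degree
\[
q-p\ \text{ for $X$},\qquad\text{and}\qquad (2k+1)q-p\ \text{ for $Y$}.
\]
Koszulness says that only $p=q$ survives to the second page. The two degrees
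are then $0$ and $2kp$, and there is no room for further differentials.
This observation replaces all three stages. It requires no Lie models, holonomy
Lie algebras, completions or deformation theory. The results we quote
are classical theorems of Adams, Eilenberg--Moore, Milnor--Moore, Quillen and
Poincar\'e--Birkhoff--Witt, together with standard facts on cochain algebras.
None of them involves Koszulness or rescaling.

\subsection{Connection with other work}
The ingredients have a history. The spectral sequence goes back to Adams
\cite{Ad} for simply-connected spaces, and to Stallings \cite{St} for the powers
of the augmentation ideal of a group ring. The description of the zeroth cobar
homology, which we prove in Lemma~\ref{lem:h0}, is known; see Hain \cite{Ha} and
Rivera--Zeinalian \cite{RZ}. That Koszulness forces the bar spectral
sequence to degenerate is a theme of Positselski \cite{Po}, following his work
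with Vishik \cite{PV}. Cobar constructions and Koszul duality are used in
\cite{BB} to compute the loop homology of highly connected manifolds.

Closest to the Rescaling Formula are the papers of Denham--Suciu \cite{DS},
which relates the homotopy Lie algebra of a formal rescaling to the Yoneda
algebra of $H^*(X)$, and of Berglund \cite{Be}, which uses operadic Koszul
duality to find the homotopy Lie algebra of a formal nilpotent space with
Koszul cohomology. To reach Theorems~\ref{thm:A} and \ref{thm:B} from there,
one must still deal separately with the fundamental group of an arbitrary $X$,
and with non-formal $Y$. Our contribution is to treat all these cases by a
single computation.

\subsection{Organization of the paper}
Section~\ref{sec:models} describes the two enveloping algebras in terms of the
cobar construction. Section~\ref{sec:proofs} compares the descriptions, and
proves Theorems~\ref{thm:B}, \ref{thm:A} and \ref{thm:C}, in this order.

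\section{Cobar models of spaces}
\label{sec:models}

In this section, $X$ and $Y$ are unrelated, and Koszulness plays no role.

\subsection{Enveloping algebras}
Let $I\subset\Q G$ be the augmentation ideal, and put
$\gr\Q G=\bigoplus_{p\ge0}I^p/I^{p+1}$. Theorems of Quillen \cite{Qu} and
Milnor--Moore \cite[Appendix]{MM} give, respectively, isomorphisms of graded
algebras
\begin{equation}
\label{eq:env}
UL_*(X)\cong\gr\Q G,\qquad UE_*(Y)\cong H_*(\Omega Y).
\end{equation}
By the Poincar\'e--Birkhoff--Witt theorem, a graded Lie algebra $\mathfrak g$
over $\Q$ embeds in $U\mathfrak g$. If $\mathfrak g$ is of finite type and lives
in positive even degrees, then moreover
\begin{equation}
\label{eq:pbw}
\Hilb(U\mathfrak g,t)=\prod_{n\ge1}(1-t^n)^{-\dim\mathfrak g_n}.
\end{equation}
For such $\mathfrak g$, the Hilbert series of $\mathfrak g$ and of
$U\mathfrak g$ therefore determine each other.

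For a graded associative algebra $S$, we write $S\langle k\rangle$ for the
algebra $S$ with degrees multiplied by $2k$. Thus,
$U(L[k])=(UL)\langle k\rangle$.

\subsection{Adams' construction}
Let $C$ be a non-negatively graded differential coalgebra, with $C_0=\Q$ and
reduced diagonal $\overline\Delta c=\sum c'\otimes c''$. Its \emph{cobar
construction}, $\Cob(C)$, is the tensor algebra on letters $[c]$ of degree
$|c|-1$, depending linearly on $c\in C_{>0}$. The differential is the derivation
given by
\begin{equation}
\label{eq:cobar}
d[c]=-[\partial c]+\sum(-1)^{|c'|}[c']\,[c''].
\end{equation}
Let $F^p$ be the span of the words with at least $p$ letters; for $p\le0$,
this is everything. We have $dF^p\subset F^p$ and $F^pF^{p'}\subset F^{p+p'}$.

Let $C(X)$ be the normalized chain complex on the singular simplices of $X$
having all vertices at the base point. Define $C(Y)$ likewise, using the
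simplices whose whole $1$--skeleton goes to the base point. With the
Alexander--Whitney diagonal, these complexes compute the coalgebras $H_*(X)$
and $H_*(Y)$. For $Z=X$ or $Y$, set $\T(Z)=\Cob(C(Z))$. Adams' theorem
\cite{Ad} asserts that
\begin{equation}
\label{eq:adams}
H_*(\T(Y))\cong H_*(\Omega Y),\quad\text{as graded algebras}.
\end{equation}
For $X$, we only need degree zero, where a direct computation is available.

\begin{lemma}
\label{lem:h0}
There is an algebra isomorphism $H_0(\T(X))\cong\Q G$, which takes the image of
$F^p$ onto $I^p$.
\end{lemma}

\begin{proof}
For a based loop $a$, put $g_a=1+[a]$. Then $g_a=1$ if $a$ is constant, and the
remaining $g_a$ freely generate the algebra $\T_0(X)$. The boundaries in
$\T_0(X)$ form the ideal generated by the elements $d[\sigma]$, with $\sigma$ a
$2$--simplex. If $a,b,c$ are the edges $01$, $12$, $02$ of $\sigma$, then
\[
d[\sigma]=[c]-[a]-[b]-[a][b]=g_c-g_ag_b .
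\]
The relations $g_c=g_ag_b$ hold in $G$. They imply that $g_a$ depends only on
the homotopy class of $a$ (take $b$ constant), and that $g_{a*b}=g_ag_b$.
Hence they present $G$ as a monoid, and $H_0(\T(X))\cong\Q G$. Finally,
$F^1\T_0(X)$ is the ideal generated by the elements $g_a-1$, and
$F^p\T_0(X)$ is its $p$-th power.
\end{proof}

\subsection{The word-length spectral sequence}
The filtration $F$ on $\T=\T(Z)$ defines a spectral sequence of algebras,
\[
\E^r_{p,n}(Z)=\frac{K^r_{p,n}}{K^{r-1}_{p+1,n}+dK^{r-1}_{p-r+1,n+1}},
\qquad
K^r_{p,n}=\{x\in F^p\T_n\mid dx\in F^{p+r}\},
\]
with differentials $d^r\colon\E^r_{p,n}\to\E^r_{p+r,n-1}$. We refer to $n$ as
the \emph{degree}. The first term of \eqref{eq:cobar} gives $d^0$. By the
K\"unneth formula, $\E^1$ is the tensor algebra on the desuspended reduced
homology of $Z$, and the second term of \eqref{eq:cobar} gives $d^1$. Hence,
\begin{equation}
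\label{eq:e2}
\E^2(Z)=H\big(\Cob(H_*(Z))\big).
\end{equation}

\begin{lemma}
\label{lem:conv}
The groups $\E^r_{p,0}(X)$ and $\E^r_{p,n}(Y)$ stabilize as $r$ grows, and
there are isomorphisms of algebras
\[
\E^\infty_{*,0}(X)\cong\gr\Q G,\qquad \E^\infty(Y)\cong\gr_FH_*(\Omega Y).
\]
The filtration $F$ is finite on each $H_n(\Omega Y)$.
\end{lemma}

\begin{proof}
Suppose $F^s\T_{n-1}=0$, and take $r>\max(p,s)$. Then $K^r_{p,n}$ and
$K^{r-1}_{p+1,n}$ consist of the cycles in $F^p\T_n$ and $F^{p+1}\T_n$,
respectively. Since $p-r+1\le0$, the space $dK^{r-1}_{p-r+1,n+1}$ consists of
all boundaries lying in $F^p\T_n$. Thus $\E^r_{p,n}=\gr^p_FH_n(\T)$. These
identifications are multiplicative, as all products come from $\T$.

The assumption holds for $X$ when $n=0$, because $\T_{-1}=0$. It holds for $Y$
and every $n$, because $C_1(Y)=0$, so that $F^s\T_m(Y)=0$ for $s>m$. This
also gives the finiteness claim. Now apply Lemma~\ref{lem:h0} and
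\eqref{eq:adams}.
\end{proof}

The next standard fact is our only use of formality.

\begin{lemma}
\label{lem:formal}
If $Y$ is formal, then $\dim H_n(\Omega Y)=\sum_p\dim\E^2_{p,n}(Y)$ for all $n$.
\end{lemma}

\begin{proof}
By the Eilenberg--Moore theorem \cite{EM}, $H^*(\Omega Y)$ is the differential
Tor group $\Tor^{C^*(Y)}(\Q,\Q)$. This group is invariant under
quasi-isomorphisms of augmented differential algebras; see \cite[Ch.~7]{Mc}.
Natural quasi-isomorphisms join $C^*(Y)$ to the algebra $A_{PL}(Y)$ of polynomial
forms \cite[Section~10]{FHT}. By formality, the minimal model $\mathcal M$ of $Y$
maps quasi-isomorphically to both $A_{PL}(Y)$ and $(H^*(Y),0)$. All these maps
preserve augmentations, by naturality and since $\mathcal M^0=\Q$. Therefore,
$H^*(\Omega Y)$ is the cohomology of the normalized bar complex of $H^*(Y)$.
That complex is the graded dual of $\Cob(H_*(Y))$, and \eqref{eq:e2} finishes
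the proof.
\end{proof}

\section{From the Koszul property to the rescaling formula}
\label{sec:proofs}

We first identify the second pages of the two spectral sequences. The three
theorems will be read off from this identification.

\subsection{The common second page}
\label{subsec:page}
Let $A$ be a connected graded-commutative algebra of finite type, with dual
coalgebra $A_*$. Give the word $[c_1]\cdots[c_p]$ in $\Cob(A_*)$ \emph{length}
$p$ and \emph{weight} $q=\sum|c_i|$. The differential raises length by one, and
preserves weight. So we obtain a bigraded algebra, and its diagonal subalgebra,
\[
R=\bigoplus_{p,q}R_{p,q}=H(\Cob(A_*)),\qquad S=\bigoplus_pR_{p,p};
\]
we grade $S$ by $p$. Each $R_{p,q}$ is finite-dimensional, and vanishes if $p>q$.
Since $\Cob(A_*)$ is dual to the normalized bar complex of $A$, the space
$R_{p,q}$ is dual to $\Tor^A_{p,q}(\Q,\Q)$. Thus,
\begin{equation}
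\label{eq:koszul}
A\text{ is Koszul}\iff R=S .
\end{equation}

The signs in the cobar differential depend only on the parities of the degrees
involved, and multiplication by $2k+1$ preserves parity. Consequently, the cobar
constructions of $A_*$ and of $A[k]_*$ are the same differential algebra,
graded in two ways. By \eqref{eq:e2}:
\begin{align}
H^*(X)\cong A\ &\Longrightarrow\ \E^2(X)\cong R,
 &&\text{with $R_{p,q}$ in degree $q-p$;}\label{eq:X}\\
H^*(Y)\cong A[k]\ &\Longrightarrow\ \E^2(Y)\cong R,
 &&\text{with $R_{p,q}$ in degree $(2k+1)q-p$.}\label{eq:Y}
\end{align}
In both cases, $R_{p,q}$ lies in filtration $p$.

\begin{prop}
\label{prop:key}
With notation as above, the following hold for graded algebras.
\begin{enumerate}
\item\label{k1} If $H^*(X)\cong A$, there is a surjection $S\to\gr\Q G$. It is
an isomorphism when $A$ is Koszul.
\item\label{k2} If $H^*(Y)\cong A[k]$ and $A$ is Koszul, then
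$H_*(\Omega Y)\cong S\langle k\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{k1} By \eqref{eq:X}, the degree zero part of $\E^2(X)$ is $S$. No
differential leaves degree zero, so $\E^\infty_{*,0}(X)\cong\gr\Q G$ is a quotient
algebra of $S$. When $A$ is Koszul, the whole page $\E^2(X)$ lies in degree zero,
and no differential enters it, either.

\eqref{k2} By \eqref{eq:koszul} and \eqref{eq:Y}, we have
$\E^2(Y)\cong S\langle k\rangle$. This lies in even degrees, so $d^r=0$ for all
$r\ge2$. By Lemma~\ref{lem:conv},
$\gr_FH_*(\Omega Y)\cong S\langle k\rangle$, and the quotient
$\gr^p_FH_n(\Omega Y)$ can be non-zero only if $n=2kp$. As the filtration is
finite, $H_n(\Omega Y)=0$ unless $2k\mid n$, while
\[
F^pH_{2kp}(\Omega Y)=H_{2kp}(\Omega Y),\qquad F^{p+1}H_{2kp}(\Omega Y)=0 .
\]
Hence, the algebra $H_*(\Omega Y)$ coincides with its associated graded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
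Put $A=H^*(X)$, $\mathfrak g=L_*(X)[k]$ and $E=E_*(Y)$. From \eqref{eq:env} and
Proposition~\ref{prop:key}, we get an isomorphism of graded algebras,
\[
\varphi\colon U\mathfrak g\cong(\gr\Q G)\langle k\rangle\cong S\langle k\rangle
\cong H_*(\Omega Y)\cong UE .
\]
Since $E\subset UE$, the Lie algebra $E$ is of finite type, and lives in positive
degrees divisible by $2k$. The same is true of $\mathfrak g$. In the lowest such
degree, each Lie algebra agrees with its enveloping algebra, and so
$\varphi(\mathfrak g_{2k})=E_{2k}$. Now $\mathfrak g_{2k}$ generates
$\mathfrak g$, and $\varphi$ preserves commutators. Thus $\varphi$ restricts to
an injective Lie map, $\mathfrak g\to E$. By \eqref{eq:pbw}, the source and the
target have the same dimension in each degree, so this map is an
isomorphism.\qed

\subsection{Proof of Theorem~\ref{thm:A}}
The implication \eqref{a3} $\Rightarrow$ \eqref{a2} is contained in
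Theorem~\ref{thm:B}, and \eqref{a2} $\Rightarrow$ \eqref{a1} is immediate.

To prove \eqref{a1} $\Rightarrow$ \eqref{a3}, keep the notation $A$,
$\mathfrak g$, $E$. Since $Y$ is formal, \eqref{eq:env},
Lemma~\ref{lem:formal} and \eqref{eq:Y} give
\[
\Hilb(UE,t)=\Hilb(S\langle k\rangle,t)+\sum_{p<q}\dim R_{p,q}\;t^{(2k+1)q-p}.
\]
All coefficients are finite, because $(2k+1)q-p\ge 2kq$ when $p\le q$. On the
other hand, \eqref{eq:env} and Proposition~\ref{prop:key}\eqref{k1} give the
coefficientwise inequality
\[
\Hilb(U\mathfrak g,t)\le\Hilb(S\langle k\rangle,t).
\]
If \eqref{a1} holds, then $E$ lives in even degrees, and
$\Hilb(UE,t)=\Hilb(U\mathfrak g,t)$, by \eqref{eq:pbw}. Comparing the two
displays, we find that $R_{p,q}=0$ for all $p<q$. By \eqref{eq:koszul}, the
algebra $A$ is Koszul.\qed

\subsection{Proof of Theorem~\ref{thm:C}}
Proposition~\ref{prop:key}\eqref{k2} and \eqref{eq:env} show that
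$UE_*(Y)\cong S\langle k\rangle$. Hence $\Phi_n=0$ unless $2k\mid n$, and
\eqref{eq:pbw} yields
\[
\Hilb(S,t)=\prod_{r\ge1}(1-t^r)^{-\Phi_{2kr}} .
\]
Take the Euler characteristic of $\Cob(A_*)$ with respect to length, one weight
at a time. As $R=S$, the result is
\[
\Hilb(S,-t)=\sum_{p\ge0}(-1)^p\big(\Hilb(A,t)-1\big)^p=\Hilb(A,t)^{-1}.
\]
Thus $\Hilb(A,-t)=\prod_{r\ge1}(1-t^r)^{\Phi_{2kr}}$. Substituting $t^{2k+1}$
for $t$ turns the left side into $P_Y(-t)$.\qed

\begin{remark}
Adams' theorem holds with arbitrary coefficients, and the proof of
Proposition~\ref{prop:key} makes no use of characteristic zero. So, for any field
$\Bbbk$ such that $H^*(X,\Bbbk)$ is Koszul and
$H^*(Y,\Bbbk)\cong H^*(X,\Bbbk)[k]$, the Pontryagin algebra
$H_*(\Omega Y,\Bbbk)$ is isomorphic to $(\gr\Bbbk G)\langle k\rangle$.
\end{remark}

\end{document}
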